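\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathrm{H}}}
\newcommand{\BP}{{\mathrm{BP}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\hG}{{\widehat{\Gamma}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The divided beta-family for formal $A$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of the moduli of formal $A$-modules, for $A$ the ring of integers of a $p$-adic field, is Ravenel's arithmetic generalisation of the Adams-Novikov $E_2$-term. We compute the term $\HH^0(M^2)$ of its chromatic spectral sequence and the resulting $\beta$-family on the $2$-line, with generators and exact orders. We assume that $p$ is odd and that $e<q-1$, where $e$ is the ramification index of $A$ and $q$ is the order of its residue field. The case $A=\Z_p$ is the theorem of Miller, Ravenel and Wilson.
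\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The $E_2$-term of the Adams-Novikov spectral sequence is the cohomology of the moduli of one-dimensional formal groups. Let $A$ be the ring of integers in a finite extension of $\Q_p$, with uniformiser $\pi$, ramification index $e$ and residue field $\F_q$, $q=p^f$. D. Ravenel \cite{R} proposed to study the analogous groups
\[ \Ext_A^{s,*}:=\Ext^{s,*}_{\Gamma}(V,V), \]
where the Hopf algebroid $(V,\Gamma)$ classifies $A$-typical formal $A$-modules and their strict isomorphisms. For $A=\Z_p$ it is $(\BP_*,\BP_*\BP)\otimes\Z_p$. As in that case, there is a chromatic spectral sequence
\[ E_1^{n,s}=\HH^s(M^n)\Rightarrow\Ext_A^{n+s,*}. \]

The term $\HH^0(M^1)$ yields the $\alpha$-family, that is the $1$-line. It is the subject of \cite{R} and of the work of A. Salch on the conjectures made there, see \cite{Sa}. The next term is $\HH^0(M^2)$, which yields the divided $\beta$-family. For $A=\Z_p$ it was computed by H. Miller, D. Ravenel and W. S. Wilson \cite{MRW} at odd primes and by K. Shimomura \cite{Sh} at the prime $2$. We know of no earlier computation for any other $A$.

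We carry out this computation under the assumption
\begin{equation}\label{hyp}
p\mbox{ is odd and }e<q-1,
\end{equation}
which is in force throughout. It holds for all unramified $A$, and for any given $e$, tame or wild, once the residue field is large enough.

The outcome is as follows. Let $\nu$ be the $p$-adic valuation on $\Z$ and let $[n]\in\{0,\ldots,f-1\}$ be the residue of $n$ mod $f$. Put
\begin{equation}\label{an}
a_n:=\begin{cases} p^n & \mbox{for } 0\le n<f,\\ p^n+p^{n-f}-p^{[n]} & \mbox{for } n\ge f,\end{cases}
\qquad
\rho(l):=\min_{0\le i\le l}\big(p^i+e(l-i)\big).
\end{equation}
For $j\ge 1$ let $n(j)$ be the least $n$ with $j\le a_n$. We call $j$ {\em exceptional} if
\begin{equation}\label{exc}
q^m+q^{m-1}-q<j/p^i\le q^m+q^{m-1}-1
\end{equation}
for some $m\ge 2$ and some $i\ge0$ with $p^i\le e$. In this case $n(j)=fm+i$ with $i<f$, and we put $\epsilon(j):=p^i$. For all other $j$ we put $\epsilon(j):=e$. The $\beta$-family in $\Ext^2_A$ is then a direct sum of cyclic $A$-modules, one for each pair of positive integers $(t,j)$ with $j\le\min(t,a_{\nu(t)})$, and this summand has length
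\begin{equation}\label{order}
r(t,j):=\min\big(\rho(\nu(j)),\,R(t,j)\big),\quad\mbox{where}\quad R(t,j):=e\big(\nu(t)-n(j)\big)+\epsilon(j).
\end{equation}
The exceptional values of $j$ affect this formula only if $e>1$ and $f>1$.

There are two things we do not do. We do not treat the rings $A$ excluded by (\ref{hyp}). Also, the quotient of $\Ext_A^2$ by the $\beta$-family embeds in $\HH^1(M^1)$, which need not vanish for $A\neq\Z_p$, and we do not determine this $v_1$-periodic quotient.

The paper is organised as follows. In section \ref{setup} we recall the chromatic comodules, bound the exponent of $\HH^0(M^2)$ in each degree by means of the action of $A^*$, and give a criterion for a family of invariants to generate. Section \ref{comp} contains the congruences for the right unit. Those modulo $\pi$ are adapted from \cite{MW} and \cite{MRW}. The ramification of $A$ enters in those modulo higher powers of $\pi$ (Propositions \ref{ordinary} and \ref{exceptional}). In section \ref{results} we compute $\HH^0(M^2)$ (Theorem \ref{main}) and deduce the structure of the $\beta$-family (Theorem \ref{beta}). The plan of running two Bockstein arguments, first for $v_1$ and then for $\pi$, is that of \cite{MRW}.

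\section{The chromatic comodules}\label{setup}

Section \ref{modules} fixes notation and collects standard facts. In section \ref{exponent} we prove the bound on exponents and explain how it will be used.

\subsection{Formal $A$-modules}\label{modules}

We refer to \cite[\S 21]{H} and \cite{R} for the following. We have $V=A[v_1,v_2,\ldots]$ and $\Gamma=V[t_1,t_2,\ldots]$ with $v_n$ and $t_n$ in degree $2(q^n-1)$. An element of degree $2(q-1)k$ is said to have {\em weight} $k$. If $\sum l_nx^{q^n}$ is the universal logarithm, then the Hazewinkel generators and the right unit are determined by
\[ \pi l_n=\sum_{i=0}^{n-1}l_iv_{n-i}^{q^i}\quad\mbox{and}\quad\eta_R(l_n)=\sum_{i=0}^nl_it_{n-i}^{q^i}. \]
We suppress $\eta_L$ and write $d:=\eta_R-\eta_L$. Just as for $\BP$, one has
\begin{align}
d(v_1)&=\pi t_1,\label{v1}\\
d(v_2)&\equiv v_1t_1^q-v_1^qt_1\mod\pi,\label{v2}\\
d(v_3)&\equiv v_2t_1^{q^2}-v_2^qt_1\mod(\pi,v_1).\label{v3}
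\end{align}

We abbreviate $\HH^s(\cdot):=\Ext^{s,*}_\Gamma(V,\cdot)$, and a subscript $k$ denotes the part of weight $k$. The comodules we need are
\[ N^1:=V/(\pi^\infty),\quad M^1:=v_1^{-1}N^1,\quad N^2:=V/(\pi^\infty,v_1^\infty),\quad M^2:=v_2^{-1}N^2, \]
\[ L:=v_2^{-1}V/(\pi,v_1^\infty)\quad\mbox{and}\quad L_0:=v_2^{-1}V/(\pi,v_1). \]
The short exact sequences
\[ 0\to L_0\to L\stackrel{v_1}{\longrightarrow}L\to0\quad\mbox{and}\quad 0\to L\to M^2\stackrel{\pi}{\longrightarrow}M^2\to0 \]
have connecting homomorphisms
\[ \delta:\HH^0(L)\longrightarrow\HH^1(L_0)\quad\mbox{and}\quad\partial:\HH^0(M^2)\longrightarrow\HH^1(L). \]

Our congruences take place in the $(\pi,v_1)$-adic completion $\hG$ of $v_2^{-1}\Gamma$. In this ring $\pi,v_1$ is a regular sequence and $\eta_R(v_2)$ is a unit, so $d$ extends to a map $v_2^{-1}V\to\hG$.

\begin{lemma}\label{point}
We have $\HH^0(v_1^{-1}V/(\pi))=\F_q[v_1^{\pm1}]$ and $\HH^0(L_0)=\F_q[v_2^{\pm1}]$. The classes of the cocycles $v_2^wt_1^{p^i}$, for $w\in\Z$ and $0\le i<2f$, are linearly independent over $\F_q$ in $\HH^1(L_0)$.
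\end{lemma}

\begin{proof}
Over $\overline{\F}_q$, any two formal $A$-modules of height $h$ are isomorphic, and the endomorphism ring is the maximal order in a division algebra of invariant $1/h$ \cite[Proposition 1.7]{D}. For the module with $v_h=1$ and $v_n=0$ for $n\ne h$, the endomorphisms are the series $\sum^Fc_nx^{q^n}$ with $c_n\in\F_{q^h}$.

If two modules of height $h$ have the same value of $v_h$, an isomorphism between them has its linear coefficient in $\F_{q^h}^*$, and it can be made strict by composing with an automorphism. So an invariant function of height $h$ modules depends on $v_h$ only. This gives the first assertion.

A homogeneous relation among the classes $v_2^wt_1^{p^i}$ involves each $i$ at most once. Evaluate it on the strict automorphisms of the above module for $h=2$. Coboundaries vanish on them, and $t_1$ takes all values in $\F_{q^2}$. We obtain a polynomial of degree less than $q^2$ which vanishes on $\F_{q^2}$, so the relation is trivial.
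\end{proof}

\subsection{A bound on the exponent}\label{exponent}

The function $\rho$ is strictly increasing, because $\rho(l)\le p^l$ and $\rho(l+1)=\min(\rho(l)+e,p^{l+1})$. For an integer $N\neq0$ and $s\ge1$ we have
\begin{equation}\label{binom}
\nu\binom{N}{s}\ge\nu(N)-\nu(s),\mbox{ with equality if }s\le p^{\nu(N)}.
\end{equation}
Hence $\binom Ns\pi^s$ is divisible by $\pi^{\rho(\nu(N))}$. For units $y,y'\in\hG$ we conclude that
\begin{equation}\label{power}
y\equiv y'\mod\pi\quad\mbox{implies}\quad y^N\equiv y'^N\mod\pi^{\rho(\nu(N))}.
\end{equation}
In the same way, (\ref{v1}) gives
\begin{equation}\label{v1j}
d(v_1^j)\equiv0\mod\pi^{\rho(\nu(j))}.
\end{equation}

The next lemma is the analogue of the classical estimate by Adams operations, c.f. \cite{Mo}.

\begin{lemma}\label{adams}
For $k\neq0$, the modules $\HH^0(M^1)_k$ and $\HH^0(M^2)_k$ are annihilated by $\pi^{\rho(\nu(k))}$.
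\end{lemma}

\begin{proof}
Let $a\in A^*$ and let $F$ be the universal $A$-typical formal $A$-module. Then $a^{-1}F(ax,ay)$ has logarithm $\sum a^{q^n-1}l_nx^{q^n}$, and $[a^{-1}]_F(ax)$ is a strict isomorphism from it to $F$. So there is a ring map $\Gamma\to V$ whose composite with $\eta_L$ is the identity and whose composite with $\eta_R$ is multiplication by $a^{(q-1)w}$ in weight $w$. Applying it to the equation $d(y)=0$ shows that an invariant $y$ of weight $k$ is annihilated by $a^N-1$, where $N:=(q-1)|k|$.

Put $l:=\nu(k)=\nu(N)$ and take $a=1+\pi c$. By (\ref{binom}), the coefficient $\binom Ns\pi^s$ has $\pi$-adic valuation exactly $\rho(l)$ if and only if $s=p^i$ for an index $i$ attaining the minimum in (\ref{an}). Either there is one such index, or there are two consecutive ones $i,i+1$ and $e=p^i(p-1)$. In the first case $(a^N-1)/\pi^{\rho(l)}$ is a unit for $c=1$. In the second case its reduction has the form $\lambda c^{p^i}+\lambda'c^{p^{i+1}}$ with $\lambda,\lambda'\neq0$, which has at most $p$ zeros $c\in\F_q$. Since $e\ge p-1$, assumption (\ref{hyp}) gives $q>p$, so again we obtain a unit for some $c$.
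\end{proof}

The following is a variant of \cite[Remark 3.11]{MRW}. Its point is that $\partial$ need not be computed on generators whose order attains the bound of Lemma \ref{adams}.

\begin{lemma}\label{criterion}
Let $k\neq0$ and $\rho_0:=\rho(\nu(k))$. Suppose given $b_\alpha\in\HH^0(M^2)_k$ and $r_\alpha\ge1$ such that the elements $\pi^{r_\alpha-1}b_\alpha$ form an $\F_q$-basis of the submodule $\HH^0(L)_k$ of elements killed by $\pi$. If the classes $\partial(b_\alpha)$ with $r_\alpha<\rho_0$ are linearly independent, then
\[ \HH^0(M^2)_k=\bigoplus_\alpha A/(\pi^{r_\alpha})\cdot b_\alpha. \]
\end{lemma}

\begin{proof}
The sum is direct because it is so on the elements killed by $\pi$. We show that it contains any $y\in\HH^0(M^2)_k$ by induction on the order of $y$. We may thus write $\pi y=\sum c_\alpha b_\alpha$. As $\pi^{\rho_0-1}$ annihilates $\pi y$, we have $\pi\mid c_\alpha$ whenever $r_\alpha=\rho_0$. Now $\partial(\pi y)=0$ shows that $\pi$ divides the other $c_\alpha$ as well. Hence $y-\sum(c_\alpha/\pi)b_\alpha$ lies in $\HH^0(L)_k$, which is contained in the sum.
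\end{proof}

\section{Congruences for the right unit}\label{comp}

In section \ref{modpi} we compute $\HH^0(L)$ and derive a test for linear independence in $\HH^1(L)$. In section \ref{higher} we lift a basis of $\HH^0(L)$ to invariants of higher order and find the obstructions to dividing these by $\pi$.

\subsection{Congruences modulo $\pi$}\label{modpi}

The numbers $a_n$ of (\ref{an}) satisfy $p^n\le a_n<\frac43p^n$ and
\begin{equation}\label{recursion}
a_n=\begin{cases}pa_{n-1}+q-1&\mbox{if }f\mid n\mbox{ and }n\ge2f,\\ pa_{n-1}&\mbox{for all other }n\ge1.\end{cases}
\end{equation}
Put $c_n:=1$ for $n<2f$ and $c_n:=2$ for $n\ge2f$. Following the pattern of \cite[Section 5]{MRW}, we define $x_n\in v_2^{-1}V$ by $x_0:=v_2$ and
\[ x_n:=\begin{cases}
x_{n-1}^p&\mbox{if }f\nmid n,\\
v_2^q-v_1^qv_2^{-1}v_3&\mbox{if }n=f,\\
x_{n-f}^q-c_{n-f}\,v_1^{qa_{n-f}-1}\,v_2\,x_f^{(q-1)p^{n-2f}}&\mbox{if }f\mid n\mbox{ and }n\ge2f.
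\end{cases} \]
The element $x_n$ is homogeneous of the same weight as $v_2^{p^n}$, and induction gives
\begin{equation}\label{close}
x_n\equiv v_2^{p^n}\mod(\pi,v_1^{\lceil p^n/2\rceil}).
\end{equation}
In particular $x_n$ is a unit modulo every ideal $(\pi^r,v_1^j)$, so negative powers of it make sense below.

For $n\ge0$ and any integer $t$ divisible by $p^n$ we introduce the monomial
\[ \mu(t,n):=\begin{cases}v_2^{t-p^n}\,t_1^{p^{f+n}}&\mbox{for }n<f,\\ v_2^{t-p^{n-f}}\,t_1^{p^{[n]}}&\mbox{for }n\ge f.\end{cases} \]
Different pairs $(t,n)$ give different monomials. Indeed, $n$ is determined by the exponent of $t_1$ in the first line, and by the valuation of the exponent of $v_2$ in the second.

\begin{lemma}\label{dx}
For $n\ge0$ and $s\in\Z$ we have
\[ d(x_n^s)\equiv s\,c_n\,v_1^{a_n}\,\mu(sp^n,n)\mod(\pi,v_1^{a_n+1}). \]
\end{lemma}

\begin{proof}
It suffices to treat $s=1$. Since $d$ commutes with $p$-th powers mod $\pi$, we may also assume $f\mid n$. The case $n=0$ is (\ref{v2}). For $n=f$, formulas (\ref{v2}) and (\ref{v3}) give
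\[ d(x_f)\equiv v_1^qt_1^{q^2}-v_1^q(t_1^{q^2}-v_2^{q-1}t_1)=v_1^qv_2^{q-1}t_1\mod(\pi,v_1^{q+1}). \]
Let $n\ge2f$, $a:=a_{n-f}$ and $N:=(q-1)p^{n-2f}$. By induction,
\[ d(x_{n-f}^q)\equiv c_{n-f}\,v_1^{qa}v_2^{qN}t_1^q\mod(\pi,v_1^{qa+q}), \]
and the two cases already treated give
\[ d(v_2x_f^N)\equiv v_2^{qN}\big(v_1t_1^q+(N-1)v_1^qt_1\big)\mod(\pi,v_1^{q+1}). \]
Hence $d(x_n)\equiv c_{n-f}(1-N)v_1^{qa+q-1}v_2^{qN}t_1$ mod $(\pi,v_1^{qa+q})$. Finally, $qa+q-1=a_n$ and $c_{n-f}(1-N)\equiv c_n$ mod $p$.
\end{proof}

We call $(t,j)$ {\em admissible} if $t\neq0$ and $1\le j\le a_{\nu(t)}$. Then $j<2p^{\nu(t)}$, so $\nu(j)\le\nu(t)$, with equality only for $j=p^{\nu(t)}$.

\begin{prop}\label{socle}
An $\F_q$-basis of $\HH^0(L)$ is given by the $1/v_1^j$ for $j\ge1$ and the $x_n^s/v_1^j$ for $p\nmid s$ and $(sp^n,j)$ admissible. The image of $\delta$ is spanned by the classes $\mu(t,\nu(t))$ for $t\neq0$.
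\end{prop}

\begin{proof}
These elements are invariant by Lemma \ref{dx}, and they are independent because their most polar terms $v_2^t/v_1^j$ are distinct. Their span $P$ is stable under $v_1$ and contains $\HH^0(L_0)$ by Lemma \ref{point}. All of them lie in $v_1P$, except for the $x_n^s/v_1^{a_n}$. The map $\delta$ sends these to non-zero multiples of the $\mu(sp^n,n)$, which are independent by Lemma \ref{point}. Hence $P\cap\ker\delta=v_1P$.

Let $y\in\HH^0(L)$. By induction on the order of the pole of $y$ we have $v_1y\in P\cap\ker\delta$. So $v_1y=v_1y'$ with $y'\in P$, and $y-y'\in\HH^0(L_0)\subseteq P$.
\end{proof}

Let $\mu=v_2^wt_1^{p^i}$ with $0\le i<2f$. We say that a class in $\HH^1(L)$ has {\em leading term} $\mu/v_1^J$, where $J\ge1$, if it is represented by a cocycle $\theta/v_1^J$ such that $\theta$ is a non-zero scalar multiple of $\mu$ modulo $(\pi,v_1)$.

\begin{lemma}\label{test}
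Suppose that a family of classes in $\HH^1(L)$ has leading terms $\mu_\alpha/v_1^{J_\alpha}$, where the $\mu_\alpha$ are pairwise distinct and none has the form $\mu(t,\nu(t))$. Then the family is linearly independent.
\end{lemma}

\begin{proof}
Given a non-trivial relation, let $J$ be the largest $J_\alpha$ occurring in it, and multiply by $v_1^{J-1}$. We find that a non-trivial combination of the $\mu_\alpha$ lies in the kernel of $\HH^1(L_0)\to\HH^1(L)$, which is the image of $\delta$. This contradicts Lemma \ref{point} and Proposition \ref{socle}.
\end{proof}

\subsection{Congruences modulo higher powers of $\pi$}\label{higher}

The correction terms in $x_n$ improve its invariance with respect to $v_1$, but they can spoil its invariance with respect to $\pi$. We therefore let the numerator depend on $j$.

Let $g$ be the least integer with $p^g>e$. By (\ref{hyp}) we have $1\le g\le f$. Since $p^i>e(i-g+1)$ for all $i\ge0$,
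\begin{equation}\label{rhog}
\rho(\kappa+g)>e(\kappa+1)\quad\mbox{for all }\kappa\ge0.
\end{equation}
Put
\[ n'(j):=\begin{cases}n(j)&\mbox{if }j\mbox{ is exceptional},\\ \max(n(j)-g,0)&\mbox{otherwise.}\end{cases} \]
We claim that, with $n=n(j)$ and $n'=n'(j)$,
\begin{equation}\label{range}
j\le p^{n-n'}a_{n'}.
\end{equation}
By (\ref{recursion}), the right hand side is $a_n$ unless $n'<fm\le n$ for some $m\ge2$. In that case $n=fm+i$ with $i<g$, the right hand side is $p^i(q^m+q^{m-1}-q)$, and (\ref{range}) holds because $j$ is not exceptional.

For an admissible pair $(t,j)$ we now define
\[ y_{t,j}:=x_{n'(j)}^{\,t/p^{n'(j)}}\quad\mbox{and}\quad b_{t,j}:=\frac{y_{t,j}}{\pi^{r(t,j)}v_1^j}\in M^2. \]
The weight of $b_{t,j}$ is $t(q+1)-j$. For the rest of this section we write
\[ n=n(j),\quad n'=n'(j),\quad \kappa=\nu(t)-n\ge0,\quad y=y_{t,j},\quad r=r(t,j),\quad R=R(t,j). \]
By (\ref{v1j}), the element $b_{t,j}$ is invariant if $d(y)\equiv0$ mod $(\pi^r,v_1^j)$. If $R<\rho(\nu(j))$ and $d(y)\equiv\pi^R\theta$ mod $(\pi^{R+1},v_1^j)$, then (\ref{v1j}) also shows that $\partial(b_{t,j})$ is represented by $\theta/v_1^j$.

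\begin{prop}\label{ordinary}
Let $(t,j)$ be admissible with $j$ not exceptional. Then $b_{t,j}$ is invariant. If $R<\rho(\nu(j))$, then $n\ge1$ and $\partial(b_{t,j})$ has leading term $\mu(t,n-1)/v_1^{j-a_{n-1}}$.
\end{prop}

\begin{proof}
For $j=1$ we have $R\ge1=\rho(0)$ and $b_{t,1}=v_2^t/\pi v_1$, which is invariant. So assume $j>1$. Then $n\ge1$, $j>a_{n-1}$ and $h:=n-n'\ge1$. Note that $R=e(\kappa+1)$.

Put $x:=x_{n'}$ and $N:=t/p^{n'}$, so that $y=x^N$ and $\nu(N)=\kappa+h$. By Lemma \ref{dx} there is $\xi\in v_1^{a_{n'}}\hG$ with $d(x)\equiv\xi$ mod $\pi$. From (\ref{power}) and (\ref{range}) we obtain
\[ d(y)\equiv\sum_{0<s<p^h}\binom Ns x^{N-s}\xi^s\mod(\pi^{\rho(\kappa+h)},v_1^j). \]
By (\ref{binom}), each of these binomial coefficients is divisible by $p^{\kappa+1}$, and exactly so if and only if $p^{h-1}\mid s$. Put $w:=x^{p^{h-1}}$ and $N':=t/p^{n-1}$. Then $d(w)\equiv\xi^{p^{h-1}}$ mod $\pi$, and $\xi^{p^{h-1}}$ is divisible by $v_1^{p^{n-1}}$. So the sum equals $\pi^R\theta$, where for some $c\in A^*$
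\[ \theta\equiv c\,w^{N'-1}d(w)\mod(\pi,v_1^{2p^{n-1}}). \]

If $h=g$, then $\rho(\kappa+h)>R$ by (\ref{rhog}). Otherwise $n'=0$ and $\rho(\kappa+h)=\rho(\nu(t))\ge\rho(\nu(j))$. In both cases $\rho(\kappa+h)\ge r$, so $b_{t,j}$ is invariant. If $R<\rho(\nu(j))$, then in both cases $\rho(\kappa+h)>R$, so $\partial(b_{t,j})$ is represented by $\theta/v_1^j$.

We change this cocycle by a coboundary. By (\ref{close}), the element $w':=x_{n-1}-w$ lies in $(\pi,v_1^{\lceil p^{n-1}/2\rceil})$. Since $a_{n-1}<\frac32p^{n-1}$, the last term in
\[ d(w^{N'-1}w')=w^{N'-1}d(w')+d(w^{N'-1})\eta_R(w') \]
vanishes mod $(\pi,v_1^{a_{n-1}+1})$. Modulo this ideal, Lemma \ref{dx} now gives
\[ \theta+c\,d(w^{N'-1}w')\equiv c\,w^{N'-1}d(x_{n-1})\equiv c\,c_{n-1}v_1^{a_{n-1}}\mu(t,n-1).\qedhere \]
\end{proof}

\begin{prop}\label{exceptional}
Let $(t,j)$ be admissible with $j$ exceptional, and let $m$ and $i$ be as in (\ref{exc}). Then $b_{t,j}$ is invariant. If $R<\rho(\nu(j))$, then $\partial(b_{t,j})$ has leading term
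\[ \mu(t,n-1)/v_1^{j-a_{n-1}}\quad\mbox{if }p^i=e, \]
and leading term
\[ v_2^{t-p^{n-f}+p^i}t_1^{p^i}/v_1^J\mbox{ with }J>2p^i\quad\mbox{if }p^i<e. \]
\end{prop}

\begin{proof}
Here $n=fm+i$ and $R=e\kappa+p^i$. We will twice use the expansion, valid for $h\ge1$,
\begin{equation}\label{cross}
(x+\xi)^{p^h}=x^{p^h}+\xi^{p^h}+p\theta\quad\mbox{with}\quad\theta\equiv x^{p^h-p^{h-1}}\xi^{p^{h-1}}\mod(p,\xi^{2p^{h-1}}).
\end{equation}

We begin with $x_{fm}$. By definition $x_{fm}=x^q-c\,v_1^bY$, where $x:=x_{f(m-1)}$, $c\in\{1,2\}$,
\[ b:=q^m+q^{m-1}-q-1\quad\mbox{and}\quad Y\equiv v_2^{q^m-q^{m-1}+1}\mod v_1. \]
Note that $a_{fm}=b+q$ and $b\ge q^2-1\ge q+2e$. Choose $\xi\in v_1^{(b+1)/q}\hG$ with $d(x)\equiv\xi$ mod $\pi$. Since $\rho(f)\ge\rho(g)>e$, formulas (\ref{power}) and (\ref{cross}) give $d(x^q)\equiv\xi^q+p\theta_0$ mod $\pi^{e+1}$, where
\[ \theta_0\equiv x_{fm-1}^{p-1}\,d(x_{fm-1})\mod(\pi,v_1^{2a_{fm-1}}). \]
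Using (\ref{v1}) we obtain, mod $\pi^{e+1}$,
\[ d(x_{fm})\equiv\big(\xi^q-c\,v_1^bd(Y)\big)-c\,\eta_R(Y)\sum_{s=1}^e\binom bs\pi^sv_1^{b-s}t_1^s+p\theta_0. \]
The first bracket is divisible by $v_1^b$, and it lies in $(\pi,v_1^{b+q})$ by Lemma \ref{dx}. Hence it lies in $(\pi v_1^b,v_1^{b+q})$. As $b\equiv-1$ mod $p$, we can write
\begin{equation}\label{dxfm}
d(x_{fm})\equiv\xi'+\pi\gamma+p\theta_0\mod\pi^{e+1}
\end{equation}
with $\xi'\in v_1^{b+q}\hG$, $\gamma\in v_1^{b-e}\hG$ and
\begin{equation}\label{gamma}
\gamma\equiv c\,v_1^{b-1}v_2^{q^m-q^{m-1}+1}t_1\mod(\pi,v_1^b).
\end{equation}

Next we pass to $x_n=x_{fm}^{p^i}$. We claim that
\begin{equation}\label{dxn}
d(x_n)\equiv(\pi\gamma)^{p^i}+p\theta_1\mod(\pi^{e+1},v_1^j)
\end{equation}
for some $\theta_1\equiv x_{n-1}^{p-1}d(x_{n-1})$ mod $(\pi,v_1^{2a_{n-1}})$. Since $j\le(b+q)p^i$, the element $\xi'^{\,p^i}$ is divisible by $v_1^j$. So for $i=0$ the claim is (\ref{dxfm}). For $i\ge1$, formula (\ref{dxfm}) implies
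\[ \eta_R(x_n)\equiv(x_{fm}+\xi')^{p^i}+(\pi\gamma)^{p^i}\mod\pi^{e+1}, \]
and the claim follows from (\ref{cross}).

Finally, $y=x_n^N$ with $\nu(N)=\kappa$. By (\ref{dxn}) we have $\eta_R(x_n)\equiv x_n(1+\omega_1+\omega_2)$ mod $v_1^j$, with $\omega_1:=(\pi\gamma)^{p^i}/x_n$ and $\omega_2\equiv p\theta_1/x_n$ mod $\pi^{e+1}$. The square of $\omega_1$ is divisible by $v_1^j$ because $2(b-e)\ge b+q$. Also $(1+\omega_2)^N\equiv1+N\omega_2$ mod $p^{\kappa+2}$, because $p$ is odd and divides $\omega_2$. Therefore
\[ d(y)\equiv N\,x_n^{N-1}\big((\pi\gamma)^{p^i}+p\theta_1\big)\mod(\pi^{e(\kappa+1)+1},v_1^j). \]
The right hand side is divisible by $\pi^R$, and $R\le e(\kappa+1)$. So $b_{t,j}$ is invariant, and for $R<\rho(\nu(j))$ we can read off $\partial(b_{t,j})$.

If $p^i<e$, only $\gamma^{p^i}$ contributes. Then (\ref{gamma}) gives the asserted leading term with $J=j-(b-1)p^i$, and $J>2p^i$ by (\ref{exc}). If $p^i=e$, both terms contribute. Since $a_{n-1}\le p^{i-1}(b+q)<(b-1)p^i$, the leading term comes from $\theta_1$, and it is given by Lemma \ref{dx}.
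\end{proof}

There is one situation in which we need the obstruction coming from the denominator $v_1^j$.

\begin{prop}\label{denominator}
Let $(t,j)$ be admissible and $k:=t(q+1)-j$. Suppose that $r=\rho(\nu(j))<\rho(\nu(k))$. Then $j=p^i$ for some $i<f$, we have $t\equiv p^i$ mod $p^{i+1}$, and $\partial(b_{t,j})$ has leading term $v_2^tt_1^{p^i}/v_1^{2p^i}$.
\end{prop}

\begin{proof}
From $\nu(k)>\nu(j)$ we get $\nu(t)=\nu(j)=:i$. Hence $j=p^i$ and $t\equiv p^i$ mod $p^{i+1}$. This $j$ is not exceptional and $n(j)=i$, so $R=e$. The assumption $r=\rho(i)$ thus says that $\rho(i)\le e$, which forces $r=p^i\le e$. In particular $i<g\le f$ and $y=v_2^t$.

By (\ref{v1}) we have $\eta_R(v_1)^{-j}\equiv v_1^{-j}-\pi^jt_1^jv_1^{-2j}$ mod $\pi^{j+1}$. Hence
\[ d(v_2^tv_1^{-j})\equiv d(v_2^t)v_1^{-j}-\pi^j\eta_R(v_2)^tt_1^jv_1^{-2j}\mod\pi^{j+1}. \]
Since $d(v_2^t)\in(\pi^j,v_1^j)$ by Proposition \ref{ordinary}, the first term contributes a pole of order at most $j$ to $\partial(b_{t,j})$. The second one gives the leading term.
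\end{proof}

\section{The beta-family}\label{results}

We now combine the results of section \ref{comp} to compute $\HH^0(M^2)$, and then decide which of its elements give rise to classes on the $2$-line.

\subsection{The computation of $\HH^0(M^2)$}\label{M2}

For $j\ge1$ we put $r(0,j):=\rho(\nu(j))$ and $b_{0,j}:=1/\pi^{r(0,j)}v_1^j$. This element is invariant by (\ref{v1j}).

\begin{theorem}\label{main}
Assume that $p$ is odd and $e<q-1$. Then
\[ \HH^0(M^2)=\bigoplus_{(t,j)}A/(\pi^{r(t,j)})\cdot b_{t,j}, \]
where $(t,j)$ runs through the pairs with $t\in\Z$, $j\ge1$ and either $t=0$ or $j\le a_{\nu(t)}$.
\end{theorem}

\begin{proof}
The $b_{t,j}$ are invariant by Propositions \ref{ordinary} and \ref{exceptional}. The element $\pi^{r(t,j)-1}b_{t,j}\in\HH^0(L)$ has most polar term $v_2^t/v_1^j$. These are the same most polar terms as in Proposition \ref{socle}, so these elements form a basis of $\HH^0(L)$. None has weight $0$, because $j<2|t|$ for an admissible pair. Hence $\HH^0(M^2)_0=0$.

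Fix a weight $k\neq0$. By Lemma \ref{criterion} we have to show that the classes $\partial(b_{t,j})$ with $t(q+1)-j=k$ and $r(t,j)<\rho(\nu(k))$ are independent. The pair with $t=0$, if there is one, is not among these. For the others, either $R(t,j)<\rho(\nu(j))$ and Proposition \ref{ordinary} or \ref{exceptional} applies, or Proposition \ref{denominator} applies. So each class has a leading term $\mu/v_1^J$ of one of the following kinds, where $n=n(j)\le\nu(t)$:
\begin{itemize}
\item[i)] $\mu=\mu(t,n-1)$;
\item[ii)] $\mu=v_2^{t-p^{n-f}+p^i}t_1^{p^i}$ with $n\ge2f$, $i=[n]$ and $J>2p^i$;
\item[iii)] $\mu=v_2^tt_1^{p^i}$ with $i<f$, $t\equiv p^i$ mod $p^{i+1}$ and $J=2p^i$.
\end{itemize}
We check the hypotheses of Lemma \ref{test}. As the weight is fixed, $t$ determines $j$, and $\mu$ determines $J$.

The monomials of kind i) are distinct for distinct $t$. They are not of the form $\mu(t',\nu(t'))$, because $n-1<\nu(t)$.

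Those of kinds ii) and iii) have the form $v_2^wt_1^{p^i}$ with $i<f$ and $w\equiv p^i$ mod $p^{i+1}$. If such a monomial were equal to some $\mu(t',n_1)$, then $n_1=f+i$ and $w\equiv-p^i$ mod $p^{i+1}$. This is impossible since $p$ is odd.

A monomial of kind ii) determines $n$ by $\nu(w-p^i)=n-f$, and hence it determines $t$. A monomial of kind iii) obviously determines $t$. Finally, kinds ii) and iii) are told apart by the value of $J$. So Lemma \ref{test} applies.
\end{proof}

\begin{remark}
For $A=\Z_p$ we have $\rho(l)=l+1$ and $\epsilon(j)=1$. Then $r(t,j)-1$ is the largest $i$ with $p^i\mid j$ and $j\le a_{\nu(t)-i}$, and we recover \cite[Theorem 6.1]{MRW}.
\end{remark}

\subsection{Passing to the $2$-line}\label{twoline}

Over an $A[1/\pi]$-algebra, every formal $A$-module has a unique strict isomorphism to the additive one. Hence $\HH^s(V[1/\pi])=0$ for $s>0$, and $\Ext^2_A\simeq\HH^1(N^1)$. From $0\to N^1\to M^1\to N^2\to0$ we obtain the exact sequence
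\begin{equation}\label{les}
\HH^0(M^1)\longrightarrow\HH^0(N^2)\longrightarrow\Ext^2_A\longrightarrow\HH^1(M^1).
\end{equation}
The {\em $\beta$-family} $B_A\subseteq\Ext_A^2$ is the image of the middle map, or equivalently the kernel of the last one. If $b_{t,j}$ lies in $N^2\subseteq M^2$, we denote its image by $\beta_{t/j}$.

\begin{theorem}\label{beta}
Assume that $p$ is odd and $e<q-1$. Then
\[ B_A=\bigoplus_{t\ge1}\ \bigoplus_{1\le j\le\min(t,\,a_{\nu(t)})}A/(\pi^{r(t,j)})\cdot\beta_{t/j}, \]
where $r(t,j)$ is given by (\ref{order}) and $\beta_{t/j}$ has degree $2t(q^2-1)-2j(q-1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{point}, the elements of $\HH^0(M^1)_k$ killed by $\pi$ form a one-dimensional space. So Lemma \ref{adams} and (\ref{v1j}) show that $\HH^0(M^1)_k$ is generated by $v_1^k/\pi^{\rho(\nu(k))}$ for $k\neq0$, while for $k=0$ it consists of the constants $A[1/\pi]/A$. The image of the first map in (\ref{les}) is therefore spanned by the $b_{0,j}$. It remains to determine $\HH^0(N^2)=\HH^0(M^2)\cap N^2$.

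In negative weights only generators with $t\le0$ occur. A non-zero combination of those with $t<0$ has a non-zero multiple in $L$, whose most polar term involves a negative power of $v_2$. So it is not in $N^2$, and $B_A$ vanishes in negative weights.

In positive weights all generators have $t>0$. Put $n=n(j)$ and $n'=n'(j)$. The recursion defining the $x_n$ shows that
\[ y_{t,j}\in v_2^t\cdot A\big[\,v_1^{q+1}v_2^{-1},\ v_1^qv_2^{-q-1}v_3\,\big]. \]
Hence, in a monomial of $y_{t,j}$ which is not divisible by $v_1^j$, the exponent of $v_2$ is at least $t-\frac43j$. If the monomial does not involve $v_3$, it is at least $t-\frac14j>0$. Since $j<\frac43p^n$, we have $b_{t,j}\in N^2$ and $j\le t$ whenever $t\ge2p^n$.

This leaves $t=p^n$. Here $r(t,j)\le e$, so we may compute mod $p$. If $n'<f$, then $y_{t,j}=v_2^t$. Otherwise the recursion shows that the part of $y_{t,j}$ involving $v_3$ is congruent to
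\[ -\big(v_1^qv_2^{-1}v_3\big)^{p^{n-f}}\mod(p,v_1^{p^n+1}). \]
So $b_{t,j}\in N^2$ if $j\le t$. If $j>t$, then (\ref{range}) forces $a_{n'}>p^{n'}$, hence $n'\ge2f$. The displayed term is then non-zero mod $(\pi,v_1^j)$, so no non-zero multiple of $b_{t,j}$ lies in $N^2$.

The weight of a generator with $t=p^n<j$ lies strictly between $(q-1)p^n$ and $qp^n$, so each weight contains at most one of them. By Theorem \ref{main}, $\HH^0(N^2)$ in positive weights is therefore the direct sum of the summands with $j\le t$. The theorem now follows from (\ref{les}).
\end{proof}

\begin{example}
Let $p\ge5$ and $A=\Z_p[\sqrt p]$, so that $\rho(l)=2l+1$. The generators are indexed by the same pairs as for $\Z_p$. For $s\ge1$ prime to $p$, the element $\beta_{sp/j}$ has order $\pi$ for $j<p$ and order $\pi^2$ for $j=p$, and $\beta_{sp^2/p}$ has order $\pi^3$.

Now let $e=f=2$ and let $s\ge2$ be prime to $p$. Then $\beta_{sq^2/j}$ has order $\pi^2$ for $j=q^2-p$, but order $\pi$ for the exceptional value $j=q^2+p$, although $\nu(j)=1$ and $n(j)=4$ in both cases.
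\end{example}

\end{document}
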